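\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\let\le\leqslant
\let\ge\geqslant

\title{The $\ell_p$-dimension of a graph, up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\ell_p$-dimension $f_p(G)$ of a graph $G$ is the smallest $k$ such that all edge lengths of $G$ that are realizable in some $\ell_p^m$ are realizable in $\ell_p^k$. We determine $f_p(G)$ up to an absolute constant factor for every graph $G$ and every $p\in(1,\infty)\setminus\{2\}$. If $G$ is $2$-connected and has a $K_4$ minor, then $\sigma/18\le f_p(G)\le 2\sigma$, where $\sigma$ is the total number of edges in the $3$-connected components of $G$.

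This characterizes the minor-closed classes of bounded $\ell_p$-dimension for all these exponents; such a characterization was known for $p=2$ and $p=\infty$. We also show that $|E|-3|V|+7\le f_p(G)\le|E|$ for every $2$-connected graph $G=(V,E)$. In particular, Ball's bound $\binom n2$ on the dimension needed to embed $n$ points of $\ell_p$ isometrically is asymptotically sharp for every $p\in(2,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

For $p\in[1,\infty]$, let $\ell_p^k$ denote $\R^k$ with the norm $\|\cdot\|_p$. A basic question about a finite set of points in $\ell_p^m$ is how many coordinates are needed to reproduce its distances. When only some of the distances matter, we record them as the edges of a graph.

Graphs are finite and, unless we say otherwise, simple. The \emph{$\ell_p$-dimension} $f_p(G)$ of a graph $G$ is the smallest $k$ with the following property: for every $m$ and every map $r:V(G)\to\R^m$, some map $q:V(G)\to\R^k$ satisfies
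\[
\|q_v-q_w\|_p=\|r_v-r_w\|_p\qquad(vw\in E(G)).
\]
This parameter does not increase under taking minors, and it equals its maximum over the blocks of $G$. For finite $p$, Ball's application of Carath\'eodory's theorem~\cite{Ball} gives
\begin{equation}\label{eq:car}
f_p(G)\le |E(G)|.
\end{equation}
For $p=2$ this is far from the truth, since Barvinok~\cite{Barvinok} proved that $f_2(G)\le\sqrt{2|E(G)|}$.

Lower bounds have mostly been sought for complete graphs. Ball~\cite{Ball} showed that $f_1(K_n)\ge\binom{n-2}2$ and that $f_p(K_n)\ge\binom{n-1}2$ for $1<p<2$. For $2<p<\infty$, a recent preprint of OpenAI~\cite{OpenAI} proves $f_p(K_n)\ge\lfloor (n-1)/4\rfloor^2$ for $n\ge9$.

For general graphs, there are exact results in very low dimension. Belk and Connelly~\cite{Belk,BC} found the excluded minors for $f_2\le k$ when $k\le3$. Following work of Sitharam and Willoughby~\cite{SW}, Fiorini, Huynh, Joret and Varvitsiotis~\cite{FHJV} found those for $f_1\le2$ and $f_\infty\le2$, and asked how the excluded minors for $f_p\le k$ vary with $p$. Other normed planes were treated by Dewar, Kastis, Kitson and Sims~\cite{DKKS}. In high dimension, Fiorini, Huynh, Joret and Muller settled the qualitative problem for two exponents.

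\begin{theorem}[\cite{FHJM}]\label{thm:fhjm}
Let $\mathcal C$ be a minor-closed class of graphs. Then $f_2$ is bounded on $\mathcal C$ if and only if $\mathcal C$ has bounded tree-width, and $f_\infty$ is bounded on $\mathcal C$ if and only if $\mathcal C$ contains none of four explicit infinite families of graphs.
\end{theorem}

In this paper we treat all $p\in(1,\infty)\setminus\{2\}$, and we determine the order of magnitude of $f_p$ on every graph. By a theorem of Tutte, recalled in Section~\ref{sec:main}, a $2$-connected graph splits canonically along $2$-vertex cuts into cycles, bonds and $3$-connected graphs. We call the pieces of the last kind its \emph{$3$-connected components}. Let $\sigma(G)$ be the maximum, over the blocks $B$ of $G$, of the total number of edges in the $3$-connected components of $B$. Graphs with no $K_4$ minor have $\sigma(G)=0$ and $f_p(G)\le2$. Our main theorem covers all other graphs.

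\begin{theorem}[Main Theorem]\label{thm:main}
For every $p\in(1,\infty)\setminus\{2\}$ and every graph $G$ with a $K_4$ minor,
\[
\tfrac1{18}\,\sigma(G)\le f_p(G)\le2\,\sigma(G).
\]
\end{theorem}

The constants do not depend on $p$, so $f_p(G)$ varies by a factor of at most $36$ over this whole range of exponents. The range cannot be enlarged: for $p\in\{1,2,\infty\}$, the parameter $f_p$ is bounded on graphs with arbitrarily large $\sigma$. Since $\sigma(G)$ can be computed in linear time~\cite{HT}, we obtain a linear-time constant-factor approximation of $f_p(G)$. We also obtain the counterpart of Theorem~\ref{thm:fhjm}.

\begin{corollary}\label{cor:classes}
Let $p\in(1,\infty)\setminus\{2\}$. Then $f_p$ is bounded on a minor-closed class $\mathcal C$ if and only if $\mathcal C$ contains only finitely many $3$-connected graphs and the $2$-connected graphs in $\mathcal C$ have a bounded number of $3$-connected components.
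\end{corollary}

For graphs of large average degree we determine the leading constant as well. It turns out that \eqref{eq:car} is then asymptotically an equality, provided that the graph is $2$-connected.

\begin{theorem}\label{thm:dense}
Let $p\in(1,\infty)\setminus\{2\}$ and let $G=(V,E)$ be a graph.
\begin{itemize}
\item[(i)] If $G$ is $2$-connected, then $f_p(G)\ge|E|-3|V|+7$.
\item[(ii)] If $G$ is $3$-connected, then $f_p(G)\ge|E|/9+1$.
\item[(iii)] For $n\ge3$, we have $f_p(K_n)\ge\binom{n-2}2+1$.
\end{itemize}
\end{theorem}

Our proofs take place in Ball's cone of $p$th powers of distances. The idea of forcing many coordinates through the equality case of an inequality underlies the bounds for $K_n$ in \cite{Ball,OpenAI}, and our inequalities are $\ell_p$ versions of Connelly's stress energies~\cite{Connelly}. The new ingredients are an inequality on every fan with as many isolated groups of equality cases as there are spokes, and a limiting argument that adds up the contributions of many fans.

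\subsubsection*{Paper Organization.}
Section~\ref{sec:switches} introduces switches, the devices that force new coordinates. In Section~\ref{sec:fans} we construct a switch on every fan. In Section~\ref{sec:sequences} we turn a sequence of fans into a lower bound on $f_p$, and in Section~\ref{sec:finding} we find such sequences and prove Theorem~\ref{thm:dense}. Theorem~\ref{thm:main} and Corollary~\ref{cor:classes} are proved in Section~\ref{sec:main}. Section~\ref{sec:open} discusses the remaining exponents and some open problems. Until then, $p\in(1,\infty)\setminus\{2\}$ is fixed.

\section{States and Switches}\label{sec:switches}

Let $H$ be a connected graph with at least two vertices and a root $s$. Parallel edges do no harm in this section, and we allow them. A \emph{state} on $H$ is a vector $x\in\R^{V(H)}$ with $x_s=0$. Put $\varphi_{uv}(x):=|x_u-x_v|^p$ and $\varphi(x):=(\varphi_e(x))_{e\in E(H)}$. A \emph{realization} of $y\in\R^{E(H)}$ is a finite list of states $x^1,\dots,x^k$, called its \emph{coordinates}, with $\sum_i\varphi(x^i)=y$. Thus $f_p(H)\le k$ if and only if every vector that has a realization has one with $k$ coordinates. The vectors that have a realization form the convex cone generated by the vectors $\varphi(x)$, which gives \eqref{eq:car}. All probability distributions below have finite support.

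A nonzero state $\beta$ is \emph{rigid} if every coordinate of every realization of $\varphi(\beta)$ is a multiple of $\beta$. For example, the state $(0,1)$ on a single edge is rigid.

Let $H'\supseteq H$ be connected and let $X:=V(H')\setminus V(H)$. We write states on $H'$ as $(x,z)$, where $x$ is a state on $H$ and $z\in\R^X$. An \emph{energy} is a function
\[
\Omega=\sum_{e\in E(H')\setminus E(H)}\omega_e\varphi_e
\]
whose weights $\omega_e$ are nonzero real numbers of either sign. Given a state $\beta$ on $H$ and an integer $k\ge0$, a \emph{$k$-switch} on $H'$ over $(H,\beta)$ consists of an energy $\Omega$, a point $z^0\in\R^X$, a compact set $M\subseteq\R^X\setminus\{z^0\}$ and a distribution $\nu$ on $M\cup\{z^0\}$ such that the following hold.
\begin{itemize}
\item[(S1)] $\Omega(0,z)>0$ for all $z\ne0$, and the set of minimizers of $\Omega(\beta,\cdot)$ is $M\cup\{z^0\}$.
\item[(S2)] The state $(\beta,z^0)$ is injective.
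\item[(S3)] Let $\varepsilon\in[0,1]$, and let $\mu$ be a distribution on $M\cup\{z^0\}$ under which $\varphi(\beta,z)$ has the same mean as under $(1-\varepsilon)\delta_{z^0}+\varepsilon\nu$. If $\varepsilon=0$, then $\mu=\delta_{z^0}$. If $\varepsilon>0$, then the support of $\mu$ contains at least $k$ points of $M$.
\end{itemize}

\begin{lemma}\label{lem:force}
Consider a switch over $(H,\beta)$, where $\beta$ is rigid. Let $y$ be the mean of $\varphi(\beta,z)$ under a distribution on $M\cup\{z^0\}$. Then the coordinates of any realization of $y$ have the form $\alpha_i(\beta,z^i)$, where $z^i\in M\cup\{z^0\}$ and $\sum_i|\alpha_i|^p=1$. Moreover, $(\beta,z^0)$ is rigid on $H'$.
\end{lemma}

\begin{proof}
By rigidity, the coordinates $x^i$ restrict to $\alpha_i\beta$ on $H$, and $\sum_i|\alpha_i|^p=1$. By (S1) and homogeneity, $\Omega(x^i)\ge|\alpha_i|^p\,\Omega(\beta,z^0)$, with equality only if $x^i$ has the stated form. This includes the case $\alpha_i=0$. The sum $\sum_i\Omega(x^i)=\sum_e\omega_ey_e$ equals $\Omega(\beta,z^0)$, so equality holds for every $i$. The last assertion now follows from (S3) with $\varepsilon=0$.
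\end{proof}

\begin{lemma}\label{lem:subdivide}
If $H'$ has a $k$-switch over $(H,\beta)$, then so does the graph obtained by subdividing an edge of $E(H')\setminus E(H)$. Forgetting the new vertex is a bijection between the minimizers of the two switches.
\end{lemma}

\begin{proof}
Say $uv$ is subdivided by $w$. Strict convexity of $|\cdot|^p$ gives
\begin{align*}
\theta^{1-p}\varphi_{uw}+(1-\theta)^{1-p}\varphi_{wv}&\ge\varphi_{uv}&&\text{for }0<\theta<1,\\
-\theta^{1-p}\varphi_{uw}+(\theta-1)^{1-p}\varphi_{wv}&\ge-\varphi_{uv}&&\text{for }\theta>1,
\end{align*}
with equality in either case exactly when $x_w=x_u+\theta(x_v-x_u)$. Replace the term $\omega_{uv}\varphi_{uv}$ of $\Omega$ by $|\omega_{uv}|$ times the first or the second left-hand side, according to the sign of $\omega_{uv}$. Each minimizer then extends uniquely, and (S1) holds. All but finitely many choices of $\theta$ give (S2). On the minimizers, $\varphi_{uw}$ and $\varphi_{wv}$ are fixed positive multiples of $\varphi_{uv}$, so (S3) is preserved.
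\end{proof}

\section{Fans}\label{sec:fans}

For $k\ge1$, the \emph{$k$-fan} consists of a path $az_1\cdots z_kc$, called the \emph{rim}, and a further vertex $o$ joined to $z_1,\dots,z_k$ by \emph{spokes}. Its \emph{feet} are $a$, $c$ and $o$. The \emph{$0$-fan} is a single edge, and its feet are its two ends. A fan or subdivided fan is \emph{attached} to $H$ if it meets $H$ exactly in its feet. In this section we prove the following.

\begin{proposition}\label{prop:fan}
Let $\beta$ be an injective state on $H$ and let $F$ be a subdivided $k$-fan attached to $H$. Then $H\cup F$ has a $k$-switch over $(H,\beta)$. If $k=1$, this switch has exactly two minimizers.
\end{proposition}

When $k=1$ and the feet have values $-1,1,0$, Clarkson's inequality~\cite{Clarkson} provides an energy with two minimizers, namely $z_1=\pm1$. For general fans and arbitrary feet, we will create minimizers at distances of order $\eta,\eta^2,\dots,\eta^k$ from $z^0$, where $\eta$ is small.

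By Lemma~\ref{lem:subdivide} we may assume that $F$ is not subdivided. The case $k=0$ is then trivial, so let $k\ge1$. Only differences of values matter, so we translate the value of $o$ to $0$. We also write $a$ and $c$ for the values of the other two feet, which are distinct and nonzero. Implicit constants in $O(\cdot)$ and $\asymp$ may depend on $p,k,a,c$.

Define
\[
\psi(t):=\frac{|1+t|^p-1}{p}-t,\qquad\chi(t):=\frac{\psi(t)}{t^2},\qquad m(t):=t^2(1+|t|)^{p-2}.
\]
The function $\psi$ is strictly convex, $\psi\asymp m$, and $t\psi'(t)=O(m(t))$. The function $\chi$ extends to a positive continuous function on $\R$ with $\chi(0)=\kappa:=(p-1)/2$. As $|t|\to\infty$, it tends to $0$ if $p<2$ and to $\infty$ if $p>2$. Let $\chi_*=\chi(t_*)$ be its maximum if $p<2$ and its minimum if $p>2$. Since $\chi(-1)=(p-1)/p$, we have
\begin{equation}\label{eq:chi}
\chi_*>\kappa\ \text{ if }p<2,\qquad 0<\chi_*<\kappa\ \text{ if }p>2.
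\end{equation}
This is the point at which $p=2$ differs. It follows that $t_*\ne0$, and that any sequence along which $\chi$ tends to $\chi_*$ is eventually bounded away from $0$ and $\infty$.

For $d\ne0$, put $B(d,v):=d\,\psi(v/d)$. Note that $B(-d,-v)=-B(d,v)$.

\begin{lemma}\label{lem:B}
Fix $d\neq0$.
\begin{itemize}
\item[(a)] If $1/d>1/d'$, then $g(v):=B(d,v)-B(d',v)$ satisfies $g\asymp m$, and $g(v)/v^2$ has a positive limit as $v\to0$.
\item[(b)] For every $\delta>0$ there is $C$ such that $|B(d',v+v')-B(d,v)|\le\delta m(v)+Cm(v')$ for all $v,v'$ and all $d'$ sufficiently close to $d$.
\end{itemize}
\end{lemma}

\begin{proof}
For $v\ne0$, strict convexity makes $y\mapsto\psi(yv)/y$ strictly increasing on $\R\setminus\{0\}$, so $g(v)>0$. At $0$, the ratio $g(v)/v^2$ tends to $\kappa(1/d-1/d')>0$. At infinity, $g(v)/|v|^p$ tends to $(d|d|^{-p}-d'|d'|^{-p})/p>0$. This proves (a).

For (b), take a small $\theta>0$ and suppose that $|d'-d|\le\theta|d|$. If $|v'|\le\theta|v|$, the mean value theorem bounds the difference by $O(\theta)m(v)$. Otherwise, both terms are at most $m(v')$ times a constant depending on $d$ and $\theta$.
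\end{proof}

Suppose that $z^0\in\R^k$ has been chosen so that $(\beta,z^0)$ is injective. Write $z=z^0+u$, and set $u=0$ on the feet. Let $P$ be a directed cycle of $F$ or a directed path between two feet. For $e\in E(P)$, let $d_e$ and $v_e$ be the increments of $(\beta,z^0)$ and of $u$ along $e$. Since $\sum_ev_e=0$,
\[
B_P(u):=\sum_{e\in E(P)}B(d_e,v_e)=\sum_{e\in E(P)}\frac{d_e}{p|d_e|^p}\bigl(\varphi_e(\beta,z)-|d_e|^p\bigr).
\]
We call a linear combination $\sum_P\lambda_PB_P$ \emph{admissible}. An admissible function vanishes at $u=0$ and is an affine function of $\varphi(\beta,z)$. The coefficient of $\varphi_e$ in it is nonzero if the flow $\sum_P\lambda_PP$ is nonzero on $e$.

The next lemma solves our problem in the limit $\eta\to0$. We write $\|u\|:=\max_i|u_i|$.

\begin{lemma}\label{lem:limit}
There are $\delta_0>0$ and a basis $\gamma^1,\dots,\gamma^k$ of $\R^k$ with the following property. For each small $\eta>0$ we can choose $z^0$ with $(\beta,z^0)$ injective, admissible functions $\Phi,\Psi_1,\dots,\Psi_k$, and a continuous function $N\ge0$, such that $m(\|u\|)=O(N(u))$ and $\Psi:=(\Psi_1,\dots,\Psi_k)=O(N)$ uniformly in $\eta$ and $u$, and:
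\begin{itemize}
\item[(i)] Every sequence of pairs $(\eta,u)$ with $\eta\to0$, $u\ne0$ and $\limsup\Phi/N\le0$ has a subsequence along which, for some $\ell$,
\begin{equation}\label{eq:scale}
\Phi/N\to0,\qquad\Psi/N\to\gamma^\ell,\qquad\|u\|/\eta^\ell\text{ is bounded away from $0$ and $\infty$}.
\end{equation}
\item[(ii)] For each $\ell\in\{1,\dots,k\}$, some choice $u=u(\eta)$ satisfies \eqref{eq:scale} as $\eta\to0$.
\item[(iii)] If $\|\tau\|\le\delta_0$, then the flow defining $\Phi+\tau\cdot\Psi$ is nonzero on every edge of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases below, the entries of $z^0$ are distinct and tend to the value of a foot without being equal to it. Hence $(\beta,z^0)$ is injective for small $\eta$. We will also use the following observation. Given a sequence of pairs $(\eta,r)$ with $\eta\to0$ and $r>0$, there are a subsequence and an $\ell\in\{1,\dots,k\}$ such that
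\begin{equation}\label{eq:ell}
r/\eta^i\to0\quad(1\le i<\ell),\qquad r/\eta^i\to\infty\quad(\ell<i\le k).
\end{equation}

\smallskip\noindent\emph{Case 1: $p<2$.}
Reversing the rim if necessary, assume that $1/c>1/a$. Put $z^0_i:=-\eta^i$, and let $N:=B_P$, where $P$ is the rim directed from $a$ to $c$. Thus
\[
N=B(-a-\eta,u_1)+B(c+\eta^k,-u_k)+S,\qquad S:=\sum_{i<k}B(\eta^i-\eta^{i+1},u_{i+1}-u_i).
\]
For $0<d\le1$ we have $B(d,v)\asymp d^{1-p}v^2(d+|v|)^{p-2}\ge d^{1-p}m(v)$. Hence $S\ge0$ and
\begin{equation}\label{eq:stiff}
m(u_i-u_j)=O(\eta^{p-1})\,S\qquad\text{for all }i,j.
\end{equation}
By Lemma~\ref{lem:B}(a), the function $g(v):=B(c,-v)-B(a,-v)$ satisfies $g\asymp m$ and $g(v)\sim Kv^2$ at $0$, for some $K>0$. By Lemma~\ref{lem:B}(b) and \eqref{eq:stiff},
\begin{equation}\label{eq:N}
N=(1+o(1))\,(g(u_j)+S)
\end{equation}
as $\eta\to0$, uniformly in $u$ and $j$. In particular, $m(\|u\|)=O(N)$, and the term of each rim edge in $N$ is $O(N)$.

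Let $P_j$ be the path $oz_j\cdots z_kc$, and put
\[
\Psi_j:=-\eta^jB_{P_j}=W_j+O(\eta)N,\qquad W_j:=u_j^2\,\chi(-u_j/\eta^j).
\]
Since $p<2$, we have $W_j=O\bigl(u_j^2(1+|u_j|/\eta)^{p-2}\bigr)=O(m(u_j))$, so $\Psi=O(N)$. By \eqref{eq:chi}, the numbers $\lambda_i:=(K/\chi_*)(1-\kappa/\chi_*)^{i-1}$ are positive. They satisfy
\[
\kappa\sum_{i<\ell}\lambda_i+\chi_*\lambda_\ell=K\qquad\text{for every }\ell.
\]
Let $\Phi:=N-\sum_i\lambda_i\Psi_i$ and $\delta_0:=\frac12\min_i\lambda_i$. The flow in (iii) is $1+O(\eta)$ on the rim and $(\lambda_i-\tau_i)\eta^i$ on the $i$th spoke, so (iii) holds.

Take a sequence as in (i). Along a subsequence, $N=O(W_j)$ for a fixed $j$. Put $r:=|u_j|>0$. Then $m(r)=O(N)=O(r^2(1+r/\eta)^{p-2})$, so $(1+r/\eta)/(1+r)$ is bounded. Therefore $r=O(\eta)$ and $N\asymp r^2$. Now \eqref{eq:stiff} and \eqref{eq:N} give $u_i\sim u_j$ for all $i$. Pass to a subsequence on which \eqref{eq:ell} holds, $N/r^2\to K'$ and $\chi(-u_\ell/\eta^\ell)\to\chi'$. Here $K'\ge K$ by \eqref{eq:N}, and $\chi'\le\chi_*$. The limit of $W_i/r^2$ is $\kappa$, $\chi'$ or $0$ according as $i<\ell$, $i=\ell$ or $i>\ell$. Hence
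\[
\Phi/r^2\to(K'-K)+\lambda_\ell(\chi_*-\chi').
\]
This limit is not positive, so $K'=K$ and $\chi'=\chi_*$. We obtain \eqref{eq:scale} with
\[
\gamma^\ell:=K^{-1}(\kappa,\dots,\kappa,\chi_*,0,\dots,0),
\]
where $\chi_*$ is in position $\ell$. These vectors form a basis. For (ii), take $u_i:=-t_*\eta^\ell$ for all $i$.

\smallskip\noindent\emph{Case 2: $p>2$.}
Put $z_i^0:=a+\eta+\dots+\eta^i$ and $v_i:=u_i-u_{i-1}$, where $u_0:=0$. Let
\[
W_i:=\eta^iB(\eta^i,v_i)=v_i^2\,\chi(v_i/\eta^i),\qquad N:=\sum_iW_i,\qquad r:=\max_i|v_i|\asymp\|u\|.
\]
Since $p>2$,
\begin{equation}\label{eq:N2}
m(r)\le r^2(1+r/\eta)^{p-2}=O(N).
\end{equation}
Let $P_1$ be the path $az_1o$, and for $i\ge2$ let $P_i$ be the cycle $oz_{i-1}z_io$. The increments $d_e$ on the spokes tend to $\pm a\ne0$, so the terms of the spokes are $O(m(r))$. Hence
\[
\Psi_i:=\eta^iB_{P_i}=W_i+O(\eta)N.
\]
For the path $Q:=oz_kc$ we have $B_Q=B(z_k^0,u_k)-B(z_k^0-c,u_k)$. The numbers $a$ and $a-c$ are distinct and nonzero. After reversing $Q$ if necessary, Lemma~\ref{lem:B} gives $B_Q=(1+o(1))g(u_k)$ uniformly in $u$, where $g\asymp m$ and $g(v)\sim Kv^2$ at $0$, for some $K>0$.

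Define $\lambda_i$ by $1/\lambda_i:=(\chi_*/K)(1-\chi_*/\kappa)^{i-1}$, which is positive by \eqref{eq:chi}. Let $\Phi:=\sum_i\lambda_i\Psi_i-B_Q$ and $\delta_0:=\frac12\min_i\lambda_i$. Every edge of $F$ lies on one of $Q,P_1,\dots,P_k$, and the coefficients of these in the flow in (iii) have the distinct orders $1,\eta,\dots,\eta^k$. So (iii) holds.

Take a sequence as in (i). Eventually $N=O(B_Q)=O(m(r))$, so \eqref{eq:N2} gives $r=O(\eta)$ and $N\asymp r^2$. Pass to a subsequence on which \eqref{eq:ell} holds, $v_i/r\to\xi_i$ and $W_i/r^2\to w_i$. Then $w_i=\kappa\xi_i^2$ for $i<\ell$, and $w_\ell\ge\chi_*\xi_\ell^2$. For $i>\ell$ we have $\xi_i=0$, since otherwise $W_i/r^2\to\infty$. Put $h_i:=\kappa\lambda_i$ for $i<\ell$, and $h_\ell:=\chi_*\lambda_\ell$. Our choice of the $\lambda_i$ gives $\sum_{i\le\ell}1/h_i=1/K$. By the Cauchy--Schwarz inequality,
\[
\lim\frac{\Phi}{r^2}=\sum_{i\le k}\lambda_iw_i-K\Bigl(\sum_{i\le\ell}\xi_i\Bigr)^2\ge\sum_{i\le\ell}h_i\xi_i^2-K\Bigl(\sum_{i\le\ell}\xi_i\Bigr)^2\ge0.
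\]
Both inequalities must be equalities. Thus $h_i\xi_i$ is the same for all $i\le\ell$, and it is nonzero because $\max_i|\xi_i|=1$. Moreover, $w_i=0$ for $i>\ell$, and $\chi(v_\ell/\eta^\ell)\to\chi_*$. We obtain \eqref{eq:scale}, where $\gamma^\ell$ is the multiple of
\[
\bigl(1/(h_1\lambda_1),\dots,1/(h_\ell\lambda_\ell),0,\dots,0\bigr)
\]
whose entries sum to $1$. These vectors form a basis. For (ii), take $v_i:=t_*\eta^\ell h_\ell/h_i$ for $i\le\ell$, and $v_i:=0$ for $i>\ell$.
\end{proof}

To turn these approximate zeros of $\Phi$ into exact ones we use the Poincar\'e--Miranda theorem (see~\cite{Kulpa}). It states that continuous functions $b_1,\dots,b_k$ on $[-\delta,\delta]^k$ have a common zero if each $b_\ell$ is negative on the facet $\tau_\ell=-\delta$ and positive on the facet $\tau_\ell=\delta$.

\begin{proof}[Proof of Proposition~\ref{prop:fan}]
Apply Lemma~\ref{lem:limit}. After composing $\Psi$ with a fixed invertible linear map and decreasing $\delta_0$, we may assume that $\gamma^1,\dots,\gamma^k$ is the standard basis. Put $\rho:=1/(4k)$, and consider the disjoint compact sets
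\[
A_\ell:=\{u:\eta^{\ell+1/3}\le\|u\|\le\eta^{\ell-1/3}\}.
\]
By (i), we have $\inf_{u\ne0}\Phi/N\ge-o(1)$. Also by (i), there is $\zeta>0$ such that, for all small $\eta$ and all $u\ne0$,
\begin{equation}\label{eq:near}
\Phi\le\zeta N\quad\Longrightarrow\quad u\in A_\ell\ \text{ and }\ \|\Psi/N-\gamma^\ell\|_1\le\rho\ \text{ for some }\ell.
\end{equation}
Indeed, counterexamples with $\zeta\to0$ and $\eta\to0$ would contradict (i).

Fix $\delta\in(0,\delta_0]$, independent of $\eta$, with $\delta\|\Psi\|_1\le\zeta N/2$. For $\tau\in[-\delta,\delta]^k$, let
\[
\Phi_\tau:=\Phi+\tau\cdot\Psi,\qquad b_\ell(\tau):=\min_{A_\ell}\Phi_\tau/N.
\]
Wherever $\Phi>\zeta N$, we have $\Phi_\tau\ge\zeta N/2$. If $\tau_\ell=\delta$, then at all other points of $A_\ell$ we have $\Phi_\tau/N\ge\delta(1-\rho)-o(1)$. So $b_\ell(\tau)>0$ for small $\eta$. If $\tau_\ell=-\delta$, then $b_\ell(\tau)\le-\delta+o(1)<0$ by (ii). Fix a sufficiently small $\eta$ and a common zero $\tau$ of $b_1,\dots,b_k$.

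Now $\Phi_\tau\ge0$ everywhere, and its zero set consists of $0$ and nonempty compact sets $M_\ell\subseteq A_\ell$. By \eqref{eq:near}, we have $\|\Psi/N-\gamma^\ell\|_1\le\rho$ on $M_\ell$. By (iii), there is an energy $\Omega$ such that $\Omega(\beta,z^0+u)-\Phi_\tau(u)$ is constant. For large $u$ we have $\Phi_\tau\ge\zeta N/2$, which is at least a positive constant times $\|u\|^p$. Hence $\Omega(0,z)=\lim_{T\to\infty}T^{-p}\Omega(\beta,Tz)>0$ for $z\ne0$. This gives (S1) and (S2), with $M:=z^0+\bigcup_\ell M_\ell$.

For (S3) we work in the variable $u$. Let $\nu$ be supported on one point of each $M_\ell$, with probabilities proportional to $1/N$. The integral of $N$ over $M_\ell$ with respect to $\varepsilon\nu$ is then a number $n$ that does not depend on $\ell$ and is positive exactly when $\varepsilon>0$. Let $\mu$ be as in (S3), and put $n_\ell:=\int_{M_\ell}N\,d\mu$. Since $\Psi$ is admissible, it has the same mean under both distributions. In the $\ell_1$-norm, this mean is within $\rho\sum_\ell n_\ell$ of $(n_1,\dots,n_k)$ and within $\rho kn$ of $(n,\dots,n)$. So $D:=\sum_\ell|n_\ell-n|$ satisfies $D\le\rho(D+2kn)$, whence $D\le2n/3$. If $\varepsilon=0$, all $n_\ell$ vanish, and if $\varepsilon>0$, all $n_\ell$ are positive. This proves (S3).

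Finally, let $k=1$, so that $\Omega(\beta,t)=\omega_1|t-a|^p+\omega_2|t-c|^p+\omega_3|t|^p$. If this function had three minimizers, it would have five critical points, at least four of them nonzero. Write $\langle y\rangle:=\operatorname{sgn}(y)|y|^{p-1}$. Dividing the derivative by $p\langle t\rangle$ and putting $y=1/t$, we see that
\[
h(y):=\omega_1\langle1-ay\rangle+\omega_2\langle1-cy\rangle+\omega_3
\]
would have four zeros, and hence three local extrema. However,
\[
h'(y)=-(p-1)\bigl(\omega_1a|1-ay|^{p-2}+\omega_2c|1-cy|^{p-2}\bigr).
\]
Near $1/a$ and $1/c$ one term dominates, so $h$ is strictly monotone there. Elsewhere, $h'(y)=0$ prescribes the value of $|1-ay|/|1-cy|$, which leaves at most two values of $y$. This contradiction shows that there are exactly two minimizers.
\end{proof}

\section{Fan Sequences}\label{sec:sequences}

A \emph{fan sequence} from $s$ to $t$ in a graph $G$ is a sequence of subgraphs $F_0,\dots,F_q$ in which $F_0$ is a path with distinct ends $s$ and $t$, and each later $F_i$ is a subdivided $k_i$-fan attached to $H_{i-1}:=F_0\cup\dots\cup F_{i-1}$. A subdivided $1$-fan is a \emph{tripod}, and its vertex of degree $3$ is its \emph{center}. A \emph{link} is an edge of $G$ that joins the centers of two tripods $F_i$ and $F_j$, where $i<j$ and all feet of $F_j$ lie in $H_{i-1}$. The \emph{value} of the sequence is $\sum_ik_i$ plus the number of links.

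\begin{proposition}\label{prop:value}
If $st\in E(G)$ and $G$ has a fan sequence from $s$ to $t$ of value $w$, then $f_p(G)\ge w+1$.
\end{proposition}

\begin{proof}
Add the edge $st$ to every $H_i$. We may assume that $G$ consists of $H_q$ and the links. Start with the rigid state $\beta_s=0$, $\beta_t=1$ on $st$. The path $F_0$ is either this edge or a subdivided $0$-fan attached to it. Applying Proposition~\ref{prop:fan} and Lemma~\ref{lem:force} repeatedly, we extend $\beta$ to an injective state on $G$ that is rigid on every $H_i$. For $i\ge1$, let $X_i:=V(H_i)\setminus V(H_{i-1})$, and let $M_i$ and $\nu_i$ belong to the $k_i$-switch used for $F_i$. Its point $z^0$ is $\beta|_{X_i}$. To \emph{flip} a tripod $F_i$ is to replace $\beta|_{X_i}$ by the unique point of $M_i$. By Lemma~\ref{lem:subdivide}, this moves the center.

Let $L_i$ be the set of $j>i$ such that a link joins the centers of $F_i$ and $F_j$. Put $g_i:=k_i+|L_i|$, so that $\sum_ig_i=w$. We define a distribution $\pi_i$ on the states of $G$ by modifying $\beta$ at random. If $L_i=\emptyset$, replace $\beta|_{X_i}$ by a sample from $\nu_i$. Otherwise, fix positive numbers $\theta_j$ $(j\in L_i)$ with sum less than $1$ that, together with $1$, are linearly independent over $\mathbb Q$. Flip $F_i$, and flip at most one further tripod, choosing $F_j$ with probability $\theta_j$.

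For $\varepsilon\in\R_{\ge0}^q$ with $\sum_i\varepsilon_i<1$, let $y(\varepsilon)$ be the mean of $\varphi$ under
\[
\pi(\varepsilon):=\Bigl(1-\sum_i\varepsilon_i\Bigr)\delta_\beta+\sum_i\varepsilon_i\pi_i.
\]
This vector has a realization, so it has one with $f_p(G)$ coordinates.

\begin{claim}\label{cl:new}
If $\varepsilon_1=\dots=\varepsilon_{i-1}=0<\varepsilon_i$, then every realization of $y(\varepsilon)$ has at least $g_i$ coordinates whose restriction to $H_i$ has the form $\alpha(\beta|_{H_{i-1}},z)$ with $\alpha\ne0$ and $z\in M_i$.
\end{claim}

\begin{proof}
For $j>i$, the distribution $\pi_j$ does not modify $\beta$ on $H_i$. If $L_i=\emptyset$, the claim therefore follows from Lemma~\ref{lem:force} and (S3).

Suppose that $L_i\ne\emptyset$. For $j\in L_i\cup\{i\}$, the feet of $F_j$ lie in $H_{i-1}$, so the switch for $F_j$ is a switch on $H_{i-1}\cup F_j$ over $H_{i-1}$. Every state in the support of $\pi(\varepsilon)$ agrees with $\beta$ on $H_{i-1}$ and with one of the two minimizers on $X_j$. We apply Lemma~\ref{lem:force} to each of these switches. Each coordinate restricts to some $\alpha\beta$ on $H_{i-1}$. If $\alpha=0$, it vanishes on all these tripods. Otherwise, after division by $\alpha$, each of these tripods is either flipped or unchanged. Give the coordinate probability $|\alpha|^p$.

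By (S3) with $\varepsilon=0$, flipping a tripod changes the length of one of its edges. So $y(\varepsilon)$ determines the probability that each $F_j$ is flipped. For $j\in L_i$, let $e$ be the corresponding link, and let $I$ and $J$ be the indicators that $F_i$ and $F_j$ are flipped. Then
\[
\varphi_e=c_0+c_1I+c_2J+c_3IJ
\]
for constants $c_0,\dots,c_3$. Since both centers move and $|\cdot|^p$ is strictly convex, $c_3\ne0$. So $y(\varepsilon)$ also determines the probability that both tripods are flipped.

These probabilities thus agree with those under $\pi(\varepsilon)$. That is, $F_i$ is flipped with probability $\varepsilon_i$, and $F_i$ and $F_j$ are both flipped with probability $\varepsilon_i\theta_j$. These $g_i$ numbers are linearly independent over $\mathbb Q$, and each is a sum of probabilities of coordinates in which $F_i$ is flipped. Hence there are at least $g_i$ such coordinates.
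\end{proof}

We now prove by induction on $i$ that, whenever $\varepsilon_1=\dots=\varepsilon_i=0$, the vector $y(\varepsilon)$ has a realization with $f_p(G)$ coordinates, at least $g_1+\dots+g_i$ of which vanish at $t$. This is clear for $i=0$.

For the inductive step, replace $\varepsilon_i$ by $1/n$, where $n$ is large. Induction gives a realization with $g_1+\dots+g_{i-1}$ coordinates that vanish at $t$. The $g_i$ coordinates from Claim~\ref{cl:new} do not vanish at $t$, so they are different from these. List both groups in positions that do not depend on $n$. Since $G$ is connected and states vanish at $s$, these realizations are bounded, and a subsequence converges to a realization of $y(\varepsilon)$. The first group still vanishes at $t$. As $M_i$ is compact, each coordinate in the second group still restricts to $\alpha(\beta|_{H_{i-1}},z)$ with $z\in M_i$. But $y(\varepsilon)$ agrees with $\varphi(\beta)$ on $H_i$, where $\beta$ is rigid, and $\beta|_{X_i}\notin M_i$. Hence $\alpha=0$, and the second group vanishes at $t$ too.

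For $i=q$ we obtain a realization of $\varphi(\beta)$ in which $w$ of the $f_p(G)$ coordinates vanish at $t$. At least one does not, because $\varphi_{st}(\beta)=1$.
\end{proof}

\section{Finding Fan Sequences}\label{sec:finding}

In this section we show that a greedy choice gives a fan sequence of large value.

\begin{lemma}\label{lem:greedy}
Let $G=(V,E)$ be $2$-connected and let $st\in E$. Then $G-st$ has a fan sequence from $s$ to $t$ that covers $V$ and has value at least $|E|-3|V|+6$. If $G$ is $3$-connected, its value is also at least $|E|/9$.
\end{lemma}

\begin{proof}
Let $F_0$ be a shortest $s$--$t$ path in $G-st$, and let $U_0:=V(F_0)$. Then $G[U_0]$ is a cycle. Suppose that $U_{i-1}\ne V$ has been defined. For $X\subseteq V\setminus U_{i-1}$, let $\partial X$ be the set of vertices of $U_{i-1}$ that have a neighbour in $X$. Put $r_i:=3$ if $|\partial X|\ge3$ for some connected $X$, and $r_i:=2$ otherwise. Let $X_i$ be a smallest connected set with $|\partial X_i|\ge r_i$, which exists by $2$-connectivity. Put $U_i:=U_{i-1}\cup X_i$ and
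\[
\Delta_i:=|E(G[U_i])|-|E(G[U_{i-1}])|-|X_i|.
\]
The process stops after $q\le|V|-3$ steps, and $\sum_i\Delta_i=|E|-|V|$.

If $r_i=2$, minimality shows that the new edges form a path with interior $X_i$. We take this path as $F_i$, and $\Delta_i=1$. If $r_i=3$, take a spanning tree of $G[X_i]$ and add three vertices of $\partial X_i$ as leaves. The smallest subtree containing these three leaves is a tripod, and it contains all of $X_i$ by minimality. We take this tripod as $F_i$, except where the next two claims make another choice.

\begin{claim}\label{cl:big}
If $r_i=3$ and $|X_i|\ge2$, then $F_i$ can be chosen with $k_i\ge\max\{1,\Delta_i-2\}$.
\end{claim}

\begin{proof}
The tripod suffices if $\Delta_i\le3$. Write $X:=X_i$ and $U:=U_{i-1}$, and let $Y$ be the set of vertices of $X$ that are not cut vertices of $G[X]$. For $y\in Y$ we have $|\partial(X-y)|\le2$, so some $y'\in U$ has $y$ as its only neighbour in $X$. The set $\partial(X-y)$ contains $z'$ for all $z\in Y-y$. Hence $2\le|Y|\le3$. Every vertex of a block of $G[X]$ either lies in $Y$ or separates a vertex of $Y$ from the rest of the block. Thus each block has at most $|Y|$ vertices, and two triangular blocks would give $|Y|\ge4$.

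If $|Y|=3$, then $\partial(X-y)=\{z':z\in Y-y\}$ for each $y\in Y$. So the three edges $yy'$ are the only edges between $X$ and $U$. Since $G[X]$ has at most one cycle, $\Delta_i\le3$.

If $Y=\{y,z\}$, then $G[X]$ is a path from $y$ to $z$, and each end has at most two neighbours in $U$. If no internal vertex has a neighbour in $U$, then again $\Delta_i\le3$. Otherwise, let $o$ be such a neighbour. Then $\partial(X-z)=\{y',o\}$ and $\partial(X-y)=\{z',o\}$. So the new edges form a subdivided $k$-fan with feet $y',z',o$, where $k\ge1$ and $\Delta_i=k+1$. We take this fan as $F_i$.
\end{proof}

\begin{claim}\label{cl:single}
If $r_i=3$ and $X_i=\{v\}$, then the tripod $F_i$ can be chosen so that at least $\Delta_i-3$ edges from $v$ to $U_{i-1}$ are links.
\end{claim}

\begin{proof}
Let $h<i$ be the first index such that $v$ has at least three neighbours in $U_h$. We show that it has at most four. This holds for $h=0$ because $F_0$ is a shortest path, and it is clear if $|X_h|=1$. Otherwise, put $r:=r_h$. By the minimality of $X_h$, the vertex $v$ has $b<r$ neighbours in $U_{h-1}$. Suppose that it has at least $r-b+2$ neighbours in $X_h$. Choose $r-b$ vertices of $U_{h-1}$ that have a neighbour in $X_h$ and are not adjacent to $v$. Join each of them to the set of neighbours of $v$ in $X_h$ by a shortest path through $X_h$. The vertices of these paths in $X_h$, together with $v$, form a connected set with at least $r$ neighbours in $U_{h-1}$. This set omits at least two vertices of $X_h$, contrary to minimality. So $v$ has at most $r+1\le4$ neighbours in $U_h$.

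For $h<j<i$, the set $\{v\}$ was available at step $j$. Hence $r_j=3$, and $X_j$ consists only of the center of the tripod $F_j$. Choose the feet of $F_i$ in $U_h$. Then all edges from $v$ to $U_{i-1}\setminus U_h$ are links. Since $v$ has $\Delta_i+1$ neighbours in $U_{i-1}$, the claim follows.
\end{proof}

By the two claims, a step with $r_i=3$ contributes at least $\max\{1,\Delta_i-2\}\ge\Delta_i/3$ to the value. Every step contributes at least $\Delta_i-2$, so the value is at least $|E|-|V|-2(|V|-3)$. If $G$ is $3$-connected, then $r_i=3$ for all $i$ and $|V|\le2|E|/3$. The value is then at least $(|E|-|V|)/3\ge|E|/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Parts (i) and (ii) follow from Lemma~\ref{lem:greedy} and Proposition~\ref{prop:value}. For (iii), let $F_0$ be a path on three vertices, and make every other vertex the center of a tripod with these three feet. All edges between centers are links, so the value is $(n-3)+\binom{n-3}2=\binom{n-2}2$.
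\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

A \emph{bond} is a multigraph consisting of two vertices joined by at least three edges. We use the following form of Tutte's decomposition theorem.

\begin{theorem}[\cite{Tutte}; see also \cite{HT}]\label{thm:tutte}
For every $2$-connected graph $G$ there is a tree $T$ whose nodes are cycles, bonds and simple $3$-connected graphs, with the following properties. Any two adjacent nodes share exactly one edge, called virtual, which belongs to no other node. Gluing the nodes along the virtual edges and deleting these edges gives $G$. The tree is unique if no two cycles and no two bonds are adjacent.
\end{theorem}

The $3$-connected components of $G$ are the $3$-connected nodes of this unique tree. Their virtual edges count towards $\sigma(G)$, and each of these components is a minor of $G$. For the upper bound we need two simple facts, the first of which is known~\cite{DKKS}.

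\begin{lemma}\label{lem:glue}
If $G$ has no $K_4$ minor, then $f_p(G)\le2$. If $G$ is obtained by gluing $G_1$ and $G_2$ along an edge $uv$, then $f_p(G)\le f_p(G_1)+f_p(G_2)-1$.
\end{lemma}

\begin{proof}
A graph with no $K_4$ minor is a subgraph of a graph built from an edge by repeatedly gluing a triangle along an edge. In a normed plane, the intermediate value theorem lets us erect each triangle on the segment already placed. This proves the first statement.

For the second, realize the given lengths on $G_i$ in dimension $f_p(G_i)$, with $u$ at the origin and $v$ in the nonnegative orthant. If $uv$ has length $d=0$, the two realizations can be glued at once. Otherwise, the $p$th powers of the nonzero entries of $v$ give two partitions of $[0,d^p]$ into intervals, say with $n_1$ and $n_2$ parts. Their common refinement has at most $n_1+n_2-1$ parts. Replacing a coordinate $x$ by the two coordinates $\theta^{1/p}x$ and $(1-\theta)^{1/p}x$ preserves all distances. After such splittings, $v$ has the same nonzero entries in both realizations. We identify the corresponding coordinates, and extend each remaining coordinate by zero to the other graph.
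\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ is $2$-connected. Let $T$ be its tree, let $\sigma:=\sigma(G)$, and let $n\ge1$ be the number of $3$-connected nodes.

We begin with the upper bound. Delete the $3$-connected nodes from $T$. At most $\sigma$ subtrees remain, since they are attached to distinct edges of $3$-connected nodes. Gluing the nodes of one such subtree, and keeping the virtual edges, gives a graph with no $K_4$ minor. By Lemma~\ref{lem:glue} and \eqref{eq:car},
\[
f_p(G)\le1+\sum_R(|E(R)|-1)+\sigma\le2\sigma,
\]
where $R$ ranges over the $3$-connected nodes.

For the lower bound, fix $st\in E(G)$ and root $T$ at the node containing $st$. The \emph{parent edge} of a node is the edge it shares with its parent, or $st$ in the case of the root. Its ends are the \emph{poles} of the node. For a node $A$, let $G_A$ be the subgraph of $G-st$ formed by the non-virtual edges of $A$ and its descendants. It contains a path between the poles of $A$.

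Suppose that $A$ is a child of a $3$-connected node and that its subtree has no $3$-connected node. Replace $G_A$ by a single edge between the poles. This gives a minor of $G$ with the same $3$-connected components. After all such replacements, the subtree of every child of a $3$-connected node contains a $3$-connected node. Sending each such child to a highest $3$-connected node in its subtree is injective. So the $3$-connected nodes have at most $n$ children in total.

Working from the leaves to the root, we construct a fan sequence in each $G_A$ between the poles of $A$. Each non-parent edge $e$ of $A$ comes with a fan sequence between its ends. This is the sequence of the corresponding child if $e$ is virtual, and the one-edge path otherwise. Let $P_e$ be its initial path. We start the sequence for $A$ as follows.
\begin{itemize}
\item If $A$ is a cycle, concatenate the paths $P_e$.
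\item If $A$ is a bond, take one path $P_e$ and add the others as subdivided $0$-fans.
\item If $A$ is $3$-connected, apply Lemma~\ref{lem:greedy} to $A$ and its parent edge. Replace each virtual edge $e$ in the path and fans of this sequence by $P_e$. For every other non-parent virtual edge $e$, append $P_e$ as a subdivided $0$-fan.
\end{itemize}
Then append the remaining fans of each child in their original order. The subgraphs belonging to different children meet only in poles, so the result is a fan sequence, and all links of the children remain links.

In the third case, subdividing preserves the fans, their feet and the centers of the tripods. Only links that are virtual edges can be lost. The sequence given by Lemma~\ref{lem:greedy} has positive value, so it contains a fan with at least one spoke. Hence a $3$-connected node $A$ with $b$ children contributes at least $\max\{1,|E(A)|/9-b\}$. The sequence at the root therefore has value at least
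\[
\max\{n,\ \sigma/9-n\}\ge\sigma/18,
\]
and Proposition~\ref{prop:value} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:glue}, $f_p$ is bounded on $\mathcal C$ exactly when $\sigma$ is. The class $\mathcal C$ contains the blocks of its members and their $3$-connected components. So $\sigma$ is bounded on $\mathcal C$ exactly when the two stated conditions hold.
\end{proof}

\section{The exceptional exponents and some open problems}\label{sec:open}

For $n\ge3$ the graph $K_{3,n}$ is $3$-connected, so $f_p(K_{3,n})>n/3$ for all $p\in(1,\infty)\setminus\{2\}$. This one family shows that Theorem~\ref{thm:main} fails at each of the remaining exponents. We have $f_2(K_{3,n})\le3$ because $f_2$ is at most the tree-width~\cite{BC}, and $f_\infty(K_{3,n})\le3$ because $f_\infty$ is at most the vertex cover number~\cite{FHJV}.

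We also have $f_1(K_{3,n})\le4$. To see this, write the given $\ell_1$-metric as a nonnegative combination of cuts, and represent each cut by a $0/1$ function vanishing at a fixed vertex of the side of size three. These functions have at most four different restrictions to that side. Replacing all functions with the same restriction by their weighted sum preserves every edge length.

By Theorem~\ref{thm:fhjm} and Corollary~\ref{cor:classes}, the minor-closed classes of bounded $\ell_p$-dimension are now known for every $p\in(1,\infty]$. The agreement of $f_1$ and $f_\infty$ in the plane~\cite{FHJV} suggests an answer for the last exponent.

\begin{question}
Are $f_1$ and $f_\infty$ bounded on the same minor-closed classes?
\end{question}

Theorem~\ref{thm:dense} gives the leading constant for dense graphs, but we do not expect the constant $1/9$ to be sharp for sparse ones.

\begin{question}
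For fixed $p\in(1,\infty)\setminus\{2\}$, do $3$-connected graphs satisfy $f_p(G)=(1-o(1))|E(G)|$ as $|E(G)|\to\infty$?
\end{question}

\end{document}
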